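\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,latexsym}

\def \R {{\mathbb R}}
\def \C {{\mathbb C}}
\def \H {{\mathbb H}}
\def \Z {{\mathbb Z}}
\def \S {\Sigma}
\def \Om {\Omega}
\def \om {\omega}
\def \ve {\varepsilon}

\newcommand{\meta}[2]{\langle #1,#2 \rangle }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip \labelsep}
                        {\hfill\penalty10000\raisebox{-.09em}{$\Box$}\par\medskip}

\begin{document}

\title{A short proof of the optimal curvature estimate for entire minimal graphs
in $\H^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the curvature estimate of Espinar, Rodr\'\i guez and Rosenberg for entire
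minimal graphs in $\H^2\times\R$ from one differential inequality. The optimal bound
turns out to depend only on the slope of the graph.
\end{abstract}

\section{Introduction}

Heinz~\cite{He} bounded the curvature of a minimal graph over a Euclidean disk, and
Finn and Osserman~\cite{FO} found the best constant at a horizontal point by
comparison with Scherk's surface. Espinar, Rodr\'\i guez and Rosenberg~\cite{ERR}
carried this comparison over to $\H^2\times\R$. They proved that the absolute
extrinsic curvature of an entire minimal graph is smaller than that of the Scherk
graph $\S_\infty$ over a regular ideal quadrilateral, at points with the same normal
and principal directions, and that no better bound holds. We give a new proof of
their result (Theorem~\ref{main} below).

The proof in~\cite{ERR}, the only one we know of, repeatedly counts the curves along
which two minimal graphs intersect. It uses a family of Scherk graphs, a maximum
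principle for domains with ideal vertices and, for optimality, a sequence of
Dirichlet problems at infinity. We need none of these.

Our starting point is that $\S_\infty$, though not a surface of revolution, is
intrinsically rotationally symmetric. Its absolute extrinsic curvature is therefore a
function $\kappa(\nu)$ of the vertical component $\nu$ of its normal, and the
principal directions drop out of the problem. On any minimal graph, the function
$v=\sqrt{\kappa(\nu)/|K_{ext}|}$ satisfies
\[
(1-v^2)^2\le |\nabla v|^2+2v^2|\nabla v|-v\Delta v\qquad\mbox{wherever } v<1 ,
\]
and on an entire graph this forces $v\ge1$. Optimality follows by raising the initial
value in the ordinary differential equation of $\S_\infty$. Apart from textbook
facts, we quote only the existence of $\S_\infty$ and the value of its flux along the
boundary.

Several ingredients have earlier sources. The formulas of Section~\ref{sec:Kext} are
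standard, see~\cite{HST}. The conformal type of $\S_\infty$ was found in~\cite{CR},
and its intrinsic symmetry can also be obtained from the theory of harmonic maps with
polynomial Hopf differential~\cite{HTTW,WA}; we prove both directly. Comparing the
gradient of a solution with that of a radial model, through a ``pseudo-radial''
function, is a method used for overdetermined problems in~\cite{ABM,EM}. The way we
apply the maximum principle goes back to Cheng and Yau~\cite{CY}. It was recently
applied to quotients of curvature and angle function of minimal graphs in $\R^3$ by
Al\'\i as and Mero\~no~\cite{AM}, whose inequality has the same shape as ours, and by
Li and Wu~\cite{LW}. Our entire examples are radial cases of a construction of
Wan~\cite{W}.

\section{Curvature of vertical minimal graphs in a conformal parameter}
\label{sec:Kext}

Let $\S\subset\H^2\times\R$ be the graph of a function $u$ on a simply connected
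domain. Denote by $t$ its height function, by $N$ its upward unit normal, by $S$ its
shape operator, and put $\nu=\meta{N}{\partial_t}\in(0,1]$ and $K_{ext}=\det S$. The
operators $\nabla$ and $\Delta$ are those of the induced metric $ds^2$. We identify
$\S$ with its projection, so that the hyperbolic metric is $g_{-1}=ds^2-dt^2$. Since
$\partial_t$ is parallel,
\begin{equation}\label{basic}
|\nabla t|^2=1-\nu^2,\qquad \nabla\nu=-S(\nabla t),\qquad
\Delta t=\nu\,{\rm tr}\,S .
\end{equation}
In particular, $\S$ is minimal if and only if $t$ is harmonic.

Assume that $\S$ is minimal. Then $u$ is real analytic, and there is a holomorphic
function $w=t+it^*$ on $\S$. The zeros of $dw$ are the {\it horizontal points}, where
$\nu=1$; they are isolated unless $u$ is constant. Away from them $w$ is a local
conformal parameter, and we define $\om>0$ by
\[
\nu=\tanh\om .
\]
A subscript $0$ will refer to the flat metric $|dw|^2$. Where $\nu<1$ and
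$K_{ext}\neq0$, let $\theta\in\R/\pi\Z$ be the oriented angle from $\nabla t$ to the
principal direction of positive curvature.

\begin{definition}
Points on two minimal graphs have {\rm the same normal and principal directions} if
the points, normals and principal directions can be made to coincide by translations
and a rotation about a vertical axis.
\end{definition}

This holds when $\nu$ and $\theta$ agree at the two points. If $\nu=1$, or if
$K_{ext}=0$ at one of the points, it is enough that $\nu$ agrees.

\begin{lemma}\label{lem:structure}
Away from the horizontal points,
\begin{gather}
ds^2=\cosh^2\om\,|dw|^2,\qquad
g_{-1}=\sinh^2\om\,dt^2+\cosh^2\om\,(dt^*)^2,\label{metrics}\\
\Delta_0\om=\tfrac12\sinh2\om,\label{sinh}\\
|K_{ext}|=\frac{|\nabla_0\om|^2}{\cosh^4\om},\qquad
2\theta=\arg(-\nabla_0\om).\label{Kext}
\end{gather}
Conversely, for every positive solution $\om$ of~\eqref{sinh}, the second metric
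in~\eqref{metrics} has curvature $-1$.
\end{lemma}
\begin{proof}
We have $|dw|^2=|\nabla t|^2ds^2=\cosh^{-2}\om\,ds^2$, which gives~\eqref{metrics}.
The curvature of a metric $E^2dx^2+G^2dy^2$ is
$-\big((G_x/E)_x+(E_y/G)_y\big)/EG$. For the second metric in~\eqref{metrics} this is
$-\Delta_0\om/(\sinh\om\cosh\om)$, which proves~\eqref{sinh} and the converse.

Being symmetric and traceless, $S$ is $|K_{ext}|^{1/2}$ times the reflection in the
principal direction of positive curvature. By~\eqref{basic}, $-\nabla\nu$ thus has
length $|K_{ext}|^{1/2}/\cosh\om$ and makes the angle $2\theta$ with $\nabla t$. As
$|\nabla\nu|=|\nabla_0\om|/\cosh^3\om$, we get~\eqref{Kext}.
\end{proof}

\section{The symmetric ideal Scherk graph in $\H^2\times\R$}\label{sec:scherk}

In the Poincar\'e disk, let $D$ be the ideal quadrilateral whose vertices are four
equally spaced points of the unit circle. Label its sides $A_1,B_1,A_2,B_2$
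counterclockwise. By~\cite[Theorem 1]{CR} there is a minimal graph $\S_\infty$ of a
function $u_\infty:D\to\R$, unique up to an additive constant, with boundary values
$+\infty$ on the $A_i$ and $-\infty$ on the $B_i$.

We use the following classical fact~\cite[Lemma 2.5]{MRR}: if a solution $u$ of the
minimal surface equation tends to $\pm\infty$ along a geodesic arc of the boundary,
then the outward flux of ${\rm grad}\,u/\sqrt{1+|{\rm grad}\,u|^2}$ across that arc,
computed in $\H^2$, is $\pm$ its length. The flux across a curve is the variation of
$t^*$ along it, and $t^*$ is $1$-Lipschitz for $g_{-1}$ by~\eqref{metrics}. So on
$\S_\infty$ the function $t^*$ extends to the sides of $D$; counterclockwise, it
increases with unit speed along the $A_i$ and decreases with unit speed along the
$B_i$.

\begin{lemma}\label{lem:square}
After adding a constant to $w$, there is a conformal diffeomorphism
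$\zeta:\S_\infty\to\C$ such that $w=\zeta^2/2$.
\end{lemma}
\begin{proof}
Points of $D$ that tend to a vertex come arbitrarily close, in the hyperbolic metric,
to the side that ends there. Hence $t^*\to+\infty$ at the final vertex of each $A_i$,
and $t^*\to-\infty$ at the final vertex of each $B_i$. Going around the sides and
vertices of $D$, we therefore find in turn
\[
t\to+\infty,\qquad t^*\to+\infty,\qquad t\to-\infty,\qquad t^*\to-\infty,
\]
and then the same four limits again. So $w:\S_\infty\to\C$ is proper. Moreover, a
loop running close to $\partial D$ splits into eight arcs which $w$ maps into the
right, upper, left and lower half-planes, twice over. Its image winds twice around
$0$, so $w$ has degree two.

The unit disk admits no proper holomorphic map to $\C$. Thus $\S_\infty$ is
conformally $\C$ and $w$ is a quadratic polynomial, in which we complete the square.
\end{proof}

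Put $r=|w|=|\zeta|^2/2$ and $\psi=\om+\log|\zeta|$. If $ds^2=\lambda^2|d\zeta|^2$,
then $\lambda=|\zeta|\cosh\om$ and $e^\psi=\lambda(1+\nu)$. So $\psi$ is real analytic
on all of $\C$. With $\Delta_\zeta$ the Laplacian of $|d\zeta|^2$,
equation~\eqref{sinh} becomes
\begin{equation}\label{psi}
\Delta_\zeta\psi=2F(r,\psi),\qquad
F(r,\psi)=\tfrac18e^{2\psi}-\tfrac12r^2e^{-2\psi}.
\end{equation}
Notice that $F$ is increasing in $\psi$.

\begin{lemma}\label{lem:radial}
On $\S_\infty$ we have $\om=\Om(r)$, for a function $\Om$ that is bounded on
$(1,\infty)$.
\end{lemma}
\begin{proof}
We bound $\om$ by the usual Keller--Osserman barrier. Let $|w_0|>1$. On the disk
$|w-w_0|<1$, the function $\beta=\log\big(5/(1-|w-w_0|^2)\big)$ satisfies
$\Delta_0\beta=\frac4{25}e^{2\beta}\le\frac12\sinh2\beta$ and tends to $+\infty$ at
the boundary. On each of the two lifts of this disk, $\om-\beta$ has an interior
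maximum, and there $\sinh2\om\le\sinh2\beta$. Hence $\om\le\beta$, and so
$0<\om\le\log5$ for $r>1$.

It follows that $\delta(\zeta)=\psi(e^{i\alpha}\zeta)-\psi(\zeta)$ is bounded on $\C$
for each $\alpha\in\R$. By~\eqref{psi}, $\delta\,\Delta_\zeta\delta\ge0$. So
$\delta^2$ is a bounded subharmonic function on $\C$, hence equal to the constant
$\delta(0)^2=0$.
\end{proof}

Being radial and analytic in $\zeta$, the function $\psi$ is an analytic function of
$r\in[0,\infty)$. Primes will denote derivatives in $r$. We have
\begin{equation}\label{ode}
\Om=\psi-\tfrac12\log2r,\qquad \Om''+\frac{\Om'}r=\tfrac12\sinh2\Om ,
\end{equation}
and consequently
\begin{equation}\label{energy}
\big(\Om'^2-\sinh^2\Om\big)'=-\frac{2\,\Om'^2}{r}\le0 .
\end{equation}

\begin{lemma}\label{lem:b}
The function $\Om$ is a decreasing diffeomorphism of $(0,\infty)$, and
$b=-\sinh2\Om/(2\Om')$ satisfies
\[
0<b<\cosh\Om,\qquad b'=b^2+\frac br-\cosh2\Om>0 .
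\]
\end{lemma}
\begin{proof}
By~\eqref{ode}, $r\Om'$ tends to $-1/2$ as $r\to0$ and has derivative
$\frac r2\sinh2\Om>0$. If it ever reached $0$, then $\Om$ would be unbounded at
infinity. Therefore
\begin{equation}\label{half}
-\tfrac12<r\Om'<0 .
\end{equation}
Also $\Om\to0$ as $r\to\infty$, since otherwise $(r\Om')'\to\infty$. This proves the
first assertion. By~\eqref{energy}, $\Om'^2-\sinh^2\Om$ decreases strictly to $0$.
Hence $|\Om'|>\sinh\Om$, that is, $b<\cosh\Om$.

The equation in~\eqref{ode} reads $\Om''=-(b+1/r)\,\Om'$, and the formula for $b'$
follows. Differentiating it and using~\eqref{half},
\[
b''=\Big(2b+\frac1r\Big)b'+b\Big(4\Om'^2-\frac1{r^2}\Big)<\Big(2b+\frac1r\Big)b' .
\]
If $b'(r_0)\le0$, this gives $b'<0$ and $b''<0$ on $(r_0,\infty)$, which is impossible
for a positive function.
\end{proof}

\begin{proposition}\label{prop:kappa}
There is a smooth positive function $\kappa$ on $(0,1]$ such that
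$|K_{ext}|=\kappa(\nu)$ on $\S_\infty$. For every point $p$ of a minimal graph, some
point of $\S_\infty$ has the same normal and principal directions as $p$.
\end{proposition}
\begin{proof}
By~\eqref{Kext} and~\eqref{ode},
\begin{equation}\label{profile}
\nu=\frac{e^{2\psi}-2r}{e^{2\psi}+2r},\qquad
|K_{ext}|=\frac{\Om'^2}{\cosh^4\Om}
=\frac{16\,(1-2r\psi')^2}{(e^\psi+2re^{-\psi})^4}.
\end{equation}
Both are smooth functions of $r\in[0,\infty)$, and the second is positive. The first
has negative derivative, also at $r=0$, and maps $[0,\infty)$ onto $(0,1]$. This
defines $\kappa$. Finally, $2\theta=\arg w$ by~\eqref{Kext}, so $\theta$ takes every
value on each level curve $\{\nu=\nu_0\}$, $0<\nu_0<1$.
\end{proof}

\section{A differential inequality for vertical minimal graphs}

Now let $\S$ be any minimal graph, as in Section~\ref{sec:Kext}, and set
\[
v=\sqrt{\kappa(\nu)/|K_{ext}|}\,:\ \S\to(0,+\infty],\qquad
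Lv=|\nabla v|^2+2v^2|\nabla v|-v\Delta v .
\]
The function $v$ is continuous, and it is smooth wherever it is finite, horizontal
points included.

\begin{lemma}\label{lem:key}
\mbox{}
\begin{enumerate}[(i)]
\item On the open set $\{v<1\}$ we have $Lv\ge(1-v^2)^2$.
\item If $v\ge1$ on $\S$ and $v(p)=1$, then $v\equiv1$ near $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute where $v<\infty$ and $\nu<1$. Define $\rho>0$ by $\om=\Om(\rho)$, and
evaluate $b$ and $b'$ at $\rho$. By~\eqref{Kext} and~\eqref{profile},
$|\nabla_0\rho|=1/v$. Equation~\eqref{sinh} says that
$\Om'\Delta_0\rho+\Om''v^{-2}=-b\,\Om'$, and $\Om''=-(b+1/\rho)\,\Om'$. So
\begin{equation}\label{rho}
v^2\Delta_0\rho=Z,\qquad\mbox{where } Z=\frac1\rho+b\,(1-v^2).
\end{equation}
Every function $\rho$ without critical points in a plane domain satisfies
\[
\Delta_0\log|\nabla_0\rho|
={\rm div}_0\Big(\frac{\Delta_0\rho}{|\nabla_0\rho|^2}\,\nabla_0\rho\Big),
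\]
as one sees by applying $4\,{\rm Re}\,\partial_w$ to
$\partial_{\bar w}\log\rho_w=\Delta_0\rho/(4\rho_w)$. In our case this is
\[
-\Delta_0\log v={\rm div}_0(Z\,\nabla_0\rho)
=\frac1{v^2}\Big(Z^2-\frac1{\rho^2}+b'(1-v^2)\Big)
-2bv\meta{\nabla_0v}{\nabla_0\rho}_0 .
\]
We multiply by $v^2/\cosh^2\om$ to pass to the induced metric:
\[
|\nabla v|^2-v\Delta v+2bv^3\meta{\nabla v}{\nabla\rho}=(1-v^2)\,h,\qquad
h=\frac{b'+2b/\rho+b^2(1-v^2)}{\cosh^2\om}.
\]
By Lemma~\ref{lem:b}, $bv|\nabla\rho|=b/\cosh\om<1$. Therefore
\begin{equation}\label{Lv}
Lv\ge(1-v^2)\,h .
\end{equation}

Where $v<1$, Lemma~\ref{lem:b} shows that the numerator of $h$ is at least
\[
(1-v^2)\Big(b^2+\frac b\rho\Big)\ge(1-v^2)\cosh2\om\ge(1-v^2)\cosh^2\om .
\]
This proves (i) away from the horizontal points. Those are isolated, so (i) holds at
them by continuity.

Where $v\ge1$, the same lemma gives
\[
h\le\frac{b^2+3b/\rho}{\cosh^2\om}\le1+\frac{3\nu}{|\rho\,\Om'(\rho)|}.
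\]
The last expression is locally bounded on $\S$, because $\rho\,\Om'(\rho)\to-1/2$ at a
horizontal point. In the situation of (ii), inequality~\eqref{Lv} thus yields
$\Delta v\le C\big(|\nabla v|+(v-1)\big)$ near $p$ for some constant $C$, again by
continuity at horizontal points. Hopf's strong maximum principle, applied to
$v-1\ge0$, proves (ii).
\end{proof}

\section{The optimal bound for the extrinsic curvature}

\begin{proposition}\label{prop:bound}
On an entire minimal graph, $v>1$ everywhere.
\end{proposition}
\begin{proof}
Suppose first that $v(p)<1$. Let $\phi=\log\cosh d$, where $d$ is the hyperbolic
distance to the projection of $p$. In $\H^2$ the gradient of $\phi$ has length at most
$1$, and its Hessian is $g_{-1}-d\phi^2\le g_{-1}$. Since $\S$ is minimal,
$|\nabla\phi|\le1$ and $\Delta\phi\le2$ on $\S$. Since $\S$ is entire, $\phi$ is
proper, so for every $\ve>0$ the function $v+\ve\phi$ attains its minimum. At a
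minimum point,
\[
v\le v(p)<1,\qquad |\nabla v|\le\ve,\qquad \Delta v\ge-2\ve .
\]
Lemma~\ref{lem:key}(i) gives $(1-v(p)^2)^2\le\ve^2+4\ve$, which is false for small
$\ve$. Hence $v\ge1$.

Suppose now that $v(p)=1$. By Lemma~\ref{lem:key}(ii), $v\equiv1$ on some small disk,
which we take free of horizontal points. There $|\nabla_0\rho|=1$, and
$\Delta_0\rho=1/\rho$ by~\eqref{rho}. So the flat Hessian of $\rho$ has the eigenvalue
$0$ along $\nabla_0\rho$ and the eigenvalue $1/\rho$ in the orthogonal direction. The
flat Hessian of $\rho^2/2$ is then the identity, whence $\rho\nabla_0\rho=w-w_0$ for a
constant $w_0$, and $\om=\Om(|w-w_0|)$.

By~\eqref{metrics}, the local map from $\S$ to $\S_\infty$ given by $\zeta^2/2=w-w_0$
preserves both $g_{-1}$ and $dt$. Thus $u=u_\infty\circ\Phi+c$ on an open set, for an
isometry $\Phi$ of $\H^2$ and a constant $c$. By analyticity this holds on all of
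$\Phi^{-1}(D)$. That is absurd, since $u$ is finite on the sides of $\Phi^{-1}(D)$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a point of an entire vertical minimal graph in $\H^2\times\R$. There is a
point $q\in\S_\infty$ with the same normal and principal directions as $p$, and for
every such $q$,
\[
|K_{ext}|(p)<|K_{ext}|(q)=\kappa(\nu(p)).
\]
The estimate is optimal at every $q\in\S_\infty$: there are entire minimal graphs
$\S^\ve$ and points $p_\ve\in\S^\ve$, with the same normal and principal directions as
$q$, such that $|K_{ext}|(p_\ve)\to|K_{ext}|(q)$ as $\ve\to0$.
\end{theorem}
\begin{proof}
The first part is the content of Propositions~\ref{prop:kappa} and~\ref{prop:bound}.

For radial functions, \eqref{psi} reads $(r\psi')'=F(r,\psi)$. Given $\ve>0$, let
$\psi_\ve$ be the solution with $\psi_\ve(0)=\psi(0)+\ve$, that is,
\[
\psi_\ve(r)=\psi(0)+\ve+\int_0^r\log(r/s)\,F(s,\psi_\ve(s))\,ds .
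\]
By Picard iteration, $\psi_\ve$ exists and is analytic on a maximal interval
$[0,R_\ve)$. As $\ve\to0$, we have $R_\ve\to\infty$ and $\psi_\ve\to\psi$ in $C^1$ on
compact intervals. Since $F$ is increasing in $\psi$, the integral equation gives
$\psi_\ve\ge\psi+\ve$. Hence $\Om_\ve=\psi_\ve-\frac12\log2r$ satisfies~\eqref{ode}
and~\eqref{energy}, and $\Om_\ve>\ve$.

On the disk $U=\{\zeta\in\C\ |\ |\zeta|^2<2R_\ve\}$, put $w=t+it^*=\zeta^2/2$,
$r=|w|$ and
\[
g=\sinh^2\Om_\ve\,dt^2+\cosh^2\Om_\ve\,(dt^*)^2
=\tfrac14\big(e^{\psi_\ve}+2re^{-\psi_\ve}\big)^2|d\zeta|^2-dt^2 .
\]
The second expression shows that $g$ is a smooth metric also at $\zeta=0$, where
$dt=0$. By Lemma~\ref{lem:structure}, it has curvature $-1$.

We check that $g$ is complete. Fix $r_1\in(0,R_\ve)$. As
$g\ge\sinh^2\Om_\ve\,dr^2$, it suffices to show that
$\int_{r_1}^{R_\ve}\sinh\Om_\ve\,dr=\infty$. By~\eqref{energy} and $\Om_\ve>\ve$,
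there is a constant $C$ such that
\[
1+|\Om_\ve'|\le C\sinh\Om_\ve\qquad\mbox{on } [r_1,R_\ve).
\]
If the integral were finite, then $R_\ve$ would be finite, and $\Om_\ve$, hence also
$\Om_\ve'$, would be bounded on $[r_1,R_\ve)$. This contradicts the maximality of
$R_\ve$.

So $(U,g)$ is the hyperbolic plane, and the graph $\S^\ve$ of the function $t$ over it
is entire. Its induced metric $g+dt^2=\cosh^2\Om_\ve\,|dw|^2$ is conformal to
$|d\zeta|^2$. Hence $t$ is harmonic and, by~\eqref{basic}, $\S^\ve$ is minimal with
$\nu=\tanh\Om_\ve$. In particular, \eqref{profile} holds on $\S^\ve$ with
$\psi_\ve,\Om_\ve$ in place of $\psi,\Om$.

If $q$ is the horizontal point of $\S_\infty$, let $p_\ve$ be the point $\zeta=0$;
then $|K_{ext}|(p_\ve)=e^{-4\ve}|K_{ext}|(q)$. Otherwise let $r_0=|w(q)|>0$. Since
$\Om'(r_0)<0$, for small $\ve$ there are radii $r_\ve\to r_0$ with
$\Om_\ve(r_\ve)=\Om(r_0)$, and $\Om_\ve'(r_\ve)\to\Om'(r_0)$. Let $p_\ve$ be a point
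where $w=r_\ve w(q)/r_0$. By~\eqref{Kext}, $\nu$ and $\theta$ have the same values at
$p_\ve$ as at $q$, and $|K_{ext}|(p_\ve)\to|K_{ext}|(q)$.
\end{proof}

\end{document}
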